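\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title{On the $h$-principle for weak solutions of the Camassa-Holm equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that finite-energy weak solutions of the Camassa-Holm equation obey an $h$-principle in the uniform topology. For every initial datum in $H^1(\R)$, every continuous path in $C_0(\R)$ starting at this datum is a uniform limit of weak solutions with the same datum. If the datum is left free, the solutions can be required to satisfy the local energy inequality. Under a bound on the energy, the closure of the latter class is exactly a set of subsolutions. On the circle, any two $H^1$ profiles with the same mean are joined by a weak solution in any given time.
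\end{abstract}
{\bf MSC Classification 2020:} 35Q35, 35A02, 35D30, 37K10

\section{Introduction}
The Camassa-Holm equation \cite{CH} is an integrable model of shallow water waves (see \cite{CL}). We write it in the nonlocal form
\begin{equation}\label{CH}
u_t+uu_x+P_x=0,\qquad P=G*\Big(u^2+\frac12u_x^2\Big),\qquad G(x)=\frac12e^{-|x|}.
\end{equation}
Its smooth solutions may break in finite time \cite{CE}, and are then continued in the energy space.

\begin{definition}[Weak solutions]
A \emph{weak solution} with datum $u_0\in H^1(\R)$ is a function $u\in C([0,\infty)\times\R)\cap L^\infty([0,\infty),H^1(\R))$ which satisfies \eqref{CH} in distributions and $u(0,\cdot)=u_0$.
\end{definition}

Put $\E[u]=u^2+u_x^2$ and $E(t)=\frac12\int\E[u](t,x)dx$. The \emph{energy defect} of a weak solution is the distribution on $(0,\infty)\times\R$ given by
\[
D[u]=\partial_t\E[u]+\partial_x\big(u\E[u]-u^3+2uP\big).
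\]
It vanishes for smooth solutions.

\begin{definition}[Local energy inequality]
A weak solution satisfies the \emph{local energy inequality} if $D[u]\le0$ and $E(t)\le E(0)$ for all $t\ge0$.
\end{definition}

Two classes of weak solutions are well understood. Conservative solutions, for which $D[u]=0$, were constructed in \cite{BC1,HR}, and their uniqueness was proved in \cite{BCZ}. Dissipative solutions, which obey in addition to an energy bound an Oleinik-type bound on $u_x$, were constructed in \cite{XZ,BC2}, and their uniqueness was proved in \cite{J2}, see also \cite{Gr}. Intermediate solutions are studied in \cite{GHR2}.

Much less is known about the class of all weak solutions. Its study was begun by Jamr\'oz \cite{J1,J3}, who attached to each time a measure of accretion and a measure of dissipation, and proved that both are singular with respect to the Lebesgue measure. His motivation was the maximal dissipation criterion of Dafermos \cite{Daf}, which compares a solution with all its weak competitors. For the related Hunter-Saxton equation, the dissipative solution has at every time the least energy among them \cite{CJ}. These results say how energy can appear and disappear, and they leave a basic question open:
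\emph{which evolutions can a weak solution actually perform?}

The following classical example contains the only source of nonuniqueness that we shall need on the line.

\begin{example}[Creation of a peakon-antipeakon pair]
For $c>0$ and $q(t)=\log\cosh ct$, the function
\[
u(t,x)=c\coth(ct)\big(e^{-|x-q(t)|}-e^{-|x+q(t)|}\big)
\]
is a weak solution with datum $0$. It satisfies $|u|\le c$, and $\E[u](t,\cdot)\rightharpoonup4c^2\delta_0$ as $t\to0^+$.
\end{example}

Three heuristic observations guide our construction.
\begin{itemize}
\item A large amount of energy can be created in many small pairs. They are almost invisible in the uniform norm, but they contribute to the pressure $P$.
\item Only $P_x$ enters the equation. Hence any smooth force is produced by a positive energy density, once a large constant is added to it.
\item If this constant grows fast enough in time, energy never has to be removed. After a reversal of time, it never has to be added.
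\end{itemize}

Our goal is to prove that, up to an arbitrarily small uniform error, a weak solution can perform \emph{every} continuous evolution, and that the local energy inequality does not prevent this. We also determine what remains of the equation under an energy bound, and we prove an exact version on the circle.

Statements of this type go back to Nash \cite{Na}. In fluid dynamics they were obtained by De Lellis and Sz\'ekelyhidi for the Euler equations in two and more dimensions, see \cite{DS1,DS2}, and \cite{Is} for continuous flows with the local energy inequality. From this theory we take the notion of a subsolution, and the use of a large, time-dependent background energy to enforce an energy inequality (compare \cite{Chi}). We do not use convex integration: our solutions on the line consist of finitely many conservative pieces. We are not aware of an earlier $h$-principle for \eqref{CH}. Controllability of \eqref{CH} by an external force was proved by Glass \cite{Gl}; here there is no force.

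The paper is organized as follows. Section \ref{Sec2} contains the statements. In Section \ref{Sec3} we show that approximate solutions of the characteristic system with a nonnegative energy source are shadowed by weak solutions. The main theorem is proved in Section \ref{Sec4}, the results on the local energy inequality in Section \ref{Sec5}, and the periodic result in Section \ref{Sec6}.

\section{Main results}\label{Sec2}
We write $C_0(\R)$ for the continuous functions vanishing at infinity. A weak solution is \emph{piecewise conservative} if $D[u]$ is a finite measure carried by finitely many lines $\{t_j\}\times\R$.

\begin{theorem}[The $h$-principle]\label{ThA}
Let $u_0\in H^1(\R)$, $T>0$, and let $f\in C([0,T],C_0(\R))$ satisfy $f(0)=u_0$. For every $\eps>0$ there is a piecewise conservative weak solution $u$ with datum $u_0$ such that
\[
\sup_{[0,T]\times\R}|u-f|<\eps .
\]
\end{theorem}

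Applying this to $u_0+\chi(x)(f-u_0)$, with $\chi$ a cut-off function, we see that the weak solutions with datum $u_0$ are dense, for locally uniform convergence, among all continuous functions on $[0,\infty)\times\R$ with initial value $u_0$. The solutions in Theorem \ref{ThA} create energy. This can be avoided if the datum is allowed to vary.

\begin{theorem}[The $h$-principle with the local energy inequality]\label{ThB}
For every $T>0$, the piecewise conservative weak solutions which satisfy the local energy inequality are dense in $C([0,T],C_0(\R))$.
\end{theorem}

\begin{remark}
In both theorems the energy must in general grow without bound as the error tends to zero. Indeed, a limit of solutions with bounded energy solves $u_t+(u^2/2+P)_x=0$ with $u^2/2+P\in L^\infty([0,T],L^1(\R))$. This excludes, for instance, $f=u_0+t\varphi$ with $\varphi\in C_c(\R)$, $\int\varphi\neq0$. For the same reason the datum cannot be prescribed in Theorem \ref{ThB}.
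\end{remark}

Under an energy bound the closure can be described exactly.

\begin{definition}[Subsolutions]
A \emph{subsolution} on $[0,T]$ consists of a function $u\in C([0,T]\times\R)\cap L^\infty([0,T],H^1(\R))$ and a weakly measurable family of measures $\nu(t)$ of bounded mass, such that $\nu(t)\ge\E[u(t)]dx$ for almost every $t$ and, with $P=\frac12G*(u^2+\nu)$,
\begin{equation}\label{sub}
u_t+uu_x+P_x=0,\qquad D:=\nu_t+(u\nu-u^3+2uP)_x\le0
\end{equation}
in distributions on $(0,T)\times\R$.
\end{definition}

For a smooth subsolution, $R=\nu-\E[u]\geq0$ satisfies $R_t+uR_x+2u_xR=D$. If $D=0$, this is the two-component Camassa-Holm system with density $\sqrt R$.

\begin{theorem}[Closure under an energy bound]\label{ThC}
For $u\in C([0,T]\times\R)$ the following are equivalent.
\begin{enumerate}[i)]
\item $u$ is the locally uniform limit of weak solutions which satisfy the local energy inequality and have uniformly bounded energies.
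\item There is $\nu$ such that $(u,\nu)$ is a subsolution.
\end{enumerate}
In this case the convergence in i) can be chosen uniform.
\end{theorem}

On the circle $\T=\R/\mathbb Z$ weak solutions are defined in the same way, $P$ being the convolution of $G$ with a periodic function. They conserve the mean, and this is the only relation between their values at two different times.

\begin{theorem}[Exact connection on the circle]\label{ThD}
Let $u_0,u_1\in H^1(\T)$ have the same mean, and let $T>0$. There is a periodic weak solution on $[0,T]$ with $u(0)=u_0$ and $u(T)=u_1$.
\end{theorem}

\begin{corollary}
If $u_0\in H^1(\T)$ is not constant, then no weak solution has, at every positive time, the least energy among the weak solutions with datum $u_0$.
\end{corollary}
\begin{proof}
The constant function is the only minimizer of the energy with a given mean, and it can be reached at any positive time. So such a solution would be constant for $t>0$, which contradicts its continuity at $t=0$.
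\end{proof}

Thus the analogue of the theorem of \cite{CJ} fails for all nonconstant periodic data. Our competitors begin by creating energy, so the corollary says nothing about the infinitesimal form of the maximal dissipation criterion.

\section{Preliminaries on characteristics}\label{Sec3}
We use the Lagrangian variables of Holden and Raynaud \cite{HR}, with arbitrary continuous labels. As in \cite{GHR1,EK}, the energy measure may exceed $\E[u]dx$ by any nonnegative measure.

\begin{definition}[States]
A \emph{state} is a triple $X=(y,U,H)$ of continuous functions of $\xi\in\R$ such that
\begin{itemize}
\item $y$ is nondecreasing and onto, $H$ is nondecreasing and bounded, and $H(-\infty)=0$,
\item $U=u\circ y$ for some $u\in H^1(\R)$, called the \emph{profile},
\item the \emph{energy measure} $\nu=y_\#dH$ satisfies $\nu\ge\E[u]dx$.
\end{itemize}
The state is \emph{pure} if $\nu-\E[u]dx$ is singular.
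\end{definition}

For a state we define
\begin{gather*}
I_-(\xi)=\int_{-\infty}^\xi e^{y(\eta)-y(\xi)}(U^2dy+dH)(\eta),\qquad
I_+(\xi)=\int_\xi^\infty e^{y(\xi)-y(\eta)}(U^2dy+dH)(\eta),\\
P=\tfrac14(I_++I_-),\qquad Q=\tfrac14(I_+-I_-),\qquad V(X)=(U,\,-Q,\,U^3-2PU).
\end{gather*}
Then $P$ is the value of $\frac12G*(u^2+\nu)$ at $y(\xi)$, and $dP=Q\,dy$. Also $|Q|\le P$, and $U^2,P\le\nu(\R)$. For triples, $\|\cdot\|$ is the largest of the supremum norms of the three components.

\begin{theorem}[Conservative flow, \cite{HR,GHR1}]\label{ThHR}
Let $X^0$ be a state with $y^0+H^0=\mathrm{id}$. There is a family of states $X(t)$, $t\ge0$, Lipschitz in $\xi$, such that $\nu(t)(\R)$ is constant and
\begin{equation}\label{flow}
X(t)=X^0+\int_0^tV(X(s))ds.
\end{equation}
For almost every $\xi$, the functions $J=y_\xi$ and $h=H_\xi-U^2y_\xi$ satisfy
\begin{equation}\label{lin}
J_t=U_\xi,\qquad J_{tt}=\tfrac12h+(U^2-P)J,\qquad h_t=2(U^2-P)J_t.
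\end{equation}
If $X^0$ is pure, then all $X(t)$ are pure, $\nu(t)=\E[u(t)]dx$ for almost every $t$, and $u$ is a weak solution with $D[u]=0$.
\end{theorem}

The pure case is in \cite{HR}. The general case is the two-component system of \cite{GHR1}, the square of the initial density being the absolutely continuous part of $\nu-\E[u]dx$.

Every state is the composition of a state satisfying $y+H=\mathrm{id}$ with the continuous nondecreasing map $y+H$, and $V$ commutes with such compositions. So the flow \eqref{flow} can be started from any state. Since $V$ is bounded along the flow, $\nu(t)$ is weakly continuous and $u$ is uniformly H\"older continuous in $(t,x)$.

The next estimate is of the type used in \cite{GHR3}. What matters to us is that the constant does not involve the total energy.

\begin{lemma}\label{LemLip}
For every $M\ge1$ there is $K$ with the following property. If $X,\bar X$ are states with $|\bar U|,\bar P\le M$ and $d:=\|X-\bar X\|\le1$, then
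\[
\|V(X)-V(\bar X)\|\le Kd,\qquad\|u-\bar u\|_\infty\le K\sqrt d .
\]
\end{lemma}
\begin{proof}
Fix $\xi$. For $\eta\le\xi$ let $g(\eta)=e^{y(\eta)-y(\xi)}$, and define $\bar g$ likewise. Both functions increase from $0$ to $1$, and $|g-\bar g|\le7d\bar g$. With integrals over $(-\infty,\xi)$,
\[
I_--\bar I_-=\int(U^2-\bar U^2)dg+\int\bar U^2d(g-\bar g)+\int g\,d(H-\bar H)+\int(g-\bar g)d\bar H .
\]
The first term is at most $(2M+1)d$ in absolute value. The third is at most $2d$, by integration by parts. The fourth is at most $7d\int\bar g\,d\bar H\le28Md$. In the second we integrate by parts and use $|d(\bar U^2)|\le d\bar H$, which follows from $2|\bar u\bar u_x|\le\E[\bar u]$. This gives again $28Md$. The same bounds hold for $I_+$, and the first inequality follows.

The bound $\bar P\le M$ gives $\int_x^{x+1}\bar u_x^2\le12M$ for every $x$. Hence
$|u(y)-\bar u(y)|\le|U-\bar U|+|\bar u(\bar y)-\bar u(y)|\le d+\sqrt{12Md}$, and $y$ is onto.
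\end{proof}

Let $\mathcal S$ be the set of bounded, continuous, nondecreasing functions on $\R$ which vanish at $-\infty$. By \cite{J3}, the energy created at a given time must be singular. The following lemma shows that this is no restriction in the norm $\|\cdot\|$.

\begin{lemma}\label{LemSing}
Let $y$ be continuous, $\sigma\in\mathcal S$ and $\delta>0$. There is $\tau\in\mathcal S$ such that $\|\tau-\sigma\|_\infty\le\delta$, $\tau(\infty)=\sigma(\infty)$, and $y_\#d\tau$ is singular.
\end{lemma}
\begin{proof}
Divide $\R$ into finitely many intervals on each of which $\sigma$ increases by at most $\delta$. Inside each interval choose a Cantor set whose $n$-th generation consists of $2^n$ intervals on which $y$ oscillates by at most $4^{-n}$. Its image under $y$ is a null set. Distribute the increment of $\sigma$ over this Cantor set without atoms.
\end{proof}

If $(y,U,H)$ is pure, $\tau\in\mathcal S$ and $y_\#d\tau$ is singular, then $(y,U,H+\tau)$ is a pure state with the same profile. We call this operation an \emph{insertion}. Start from a pure state, follow the conservative flow, and make insertions $\tau_j$ at finitely many times $t_j\in[0,T]$. The profile is continuous across these times, so it is a weak solution, and
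\[
D[u]=\sum_{t_j>0}\delta_{t_j}\otimes y(t_j)_\#d\tau_j\ge0 .
\]
We call it a \emph{solution with insertions in} $[0,T]$.

\begin{definition}[Approximate flows]
A \emph{source} is a map $\sigma:[0,T]\to\mathcal S$ such that $\sigma(t)-\sigma(s)\in\mathcal S$ for $s\le t$ and $t\mapsto\sigma(t,\infty)$ is right-continuous. Let $X^0$ be a pure state. A family of states $\bar X(t)$, Borel in $(t,\xi)$, is a \emph{$\delta$-flow from $X^0$ with bound $M$} if $|\bar U|,\bar P\le M$ and, for some source $\sigma$,
\[
\Big\|\bar X(t)-X^0-\int_0^tV(\bar X(s))ds-(0,0,\sigma(t))\Big\|\le\delta\qquad(0\le t\le T).
\]
\end{definition}

\begin{proposition}[Shadowing]\label{PropSh}
For all $M\geq1$ and $T>0$ there is $C$ with the following property. Let $\bar X$ be a $\delta$-flow from $X^0$ with bound $M$, where $0<\delta\le1/C$. Then there is a solution $u$ with insertions in $[0,T]$, whose datum is the profile of $X^0$, such that
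\[
\sup_{[0,T]\times\R}|u-\bar u|\le C\sqrt\delta .
\]
The mass of its energy measure never exceeds $H^0(\infty)+\sigma(T,\infty)$.
\end{proposition}
\begin{proof}
By monotonicity and right continuity there are times $0=t_0<\dots<t_n=T$ such that $\sigma(t,\infty)-\sigma(t_j,\infty)\le\delta$ for $t_j\le t<t_{j+1}$. Start from $X^0$. At the time $t_j$ insert the function $\tau_j$ which Lemma \ref{LemSing} provides for the current $y(t_j)$, for $\sigma(t_j)-\sigma(t_{j-1})$, and for the accuracy $\delta/(n+1)$. Here $\sigma(t_{-1})=0$. The resulting states satisfy
\[
X(t)=X^0+\int_0^tV(X(s))ds+(0,0,\sigma^*(t)),\qquad\sigma^*(t)=\sum_{t_j\le t}\tau_j,
\]
and $|\sigma^*-\sigma|\le2\delta$. The statement on the mass is clear. The function
\[
\omega(t)=3\delta+\Big\|\int_0^t\big(V(X(s))-V(\bar X(s))\big)ds\Big\|
\]
is continuous and dominates $\|X(t)-\bar X(t)\|$. As long as $\omega\le1$, Lemma \ref{LemLip} gives $\omega(t)\le3\delta+K\int_0^t\omega$. If $3\delta e^{KT}<1$, it follows that $\omega\le3\delta e^{KT}$ on $[0,T]$. We conclude by the second inequality of Lemma \ref{LemLip}.
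\end{proof}

\section{Proof of Theorem \ref{ThA}}\label{Sec4}
By Proposition \ref{PropSh} it suffices to construct, for every large $L$, a $\delta_L$-flow from a pure state with profile $u_0$ such that
\begin{itemize}
\item its profile differs from $f$ by at most $12\eps$,
\item its bound $M$ does not depend on $L$, and $\delta_L\to0$ as $L\to\infty$.
\end{itemize}
We first make the profile Lipschitz, then prescribe the characteristics, and finally compute the energy which produces them. We omit the bars. Fix $w\in C_c^\infty([0,T]\times\R)$ with $|w-f|\le\eps$.

\medskip\noindent{\bf Regularization of the datum}

Consider the conservative flow from the state with profile $u_0$, energy measure $(u_0^2+2u_0'^2)dx$, and $y+H=\mathrm{id}$. For almost every label we have at $t=0$
\[
(J,J_t,h)=J_0\,(1,g,2g^2),\qquad J_0>0,\qquad g=u_0'(y(0,\xi)).
\]
Let $\phi_1,\phi_2$ solve $\phi_{tt}=\frac12(U^2-P)\phi$ with initial values $(\phi,\phi_t)=(1,0)$ and $(0,1)$. Put $\psi_1=\phi_1+g\phi_2/2$ and $\psi_2=g\phi_2/2$. Direct substitution shows that the solution of \eqref{lin} is
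\[
J=J_0(\psi_1^2+\psi_2^2),\qquad h=4J_0(\psi_{1,t}^2+\psi_{2,t}^2).
\]
Since $U^2-P$ is bounded, for small $t$ we have $\phi_1\ge\frac12$, $\phi_2\ge\frac t2$ and $|\phi_{i,t}|\le2$, uniformly in $\xi$. Therefore
\[
J\ge J_0\max\big(\tfrac12\phi_1^2,\tfrac14g^2\phi_2^2\big),\qquad h\le CJ_0(1+g^2),
\]
so that $J>0$ and $h/J\le C/t^2$.

Fix such a time $t_1\in(0,T)$, so small that both the profile and $f$ stay within $\eps$ of $u_0$ on $[0,t_1]$. The map $y(t_1,\cdot)$ is a homeomorphism, and we relabel so that it is the identity. The state reached at time $t_1$ is then
\[
\Big(\xi,\ u_1(\xi),\ \int_{-\infty}^\xi e_1\Big),\qquad u_1\in H^1\cap W^{1,\infty},\qquad e_1\in L^1\cap L^\infty .
\]
On $[0,t_1)$ we use this flow. It is an exact flow from the pure state with the same $y(0)$, $U(0)$ and energy measure $\E[u_0]dx$, with the constant source $\sigma_0(\xi)=\int_{-\infty}^{y(0,\xi)}u_0'^2dx$.

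\medskip\noindent{\bf The characteristics on $[t_1,T]$}

Let $Y_t=w(t,Y)$ with $Y(t_1,\xi)=\xi$. There are $c_0,L_0>0$ such that $Y_\xi\ge c_0$, and $Y=\xi$ for $|\xi|\ge L_0$. The function $z=u_1-w(t_1)$ belongs to $H^1\cap W^{1,\infty}$, and $|z|\le3\eps$.

Let $\chi(x)=\min(1,(2-|x|)_+)$. For $L\ge1$ and $R>0$ put
\[
z_L=\chi(\cdot/L)z,\qquad a(\xi)=\frac1{2R}\int_{\xi-R}^{\xi+R}z_L,\qquad b=z_L-a .
\]
Then $\|z_L-z\|_\infty\to0$ as $L\to\infty$. The functions $a,b$ are bounded in $H^1\cap W^{1,\infty}$ uniformly in $L$ and $R$, with $|a|\le3\eps$ and $|b|\le6\eps$. Moreover,
\begin{equation}\label{ab}
|a|\le\frac{\|z\|_{L^2}}{\sqrt{2R}},\qquad|a'|\le\frac{3\eps}R,\qquad\Big|\int_{-\infty}^\xi b\Big|\le3\eps R .
\end{equation}
Fix $R$ so large, and $\kappa>0$ so small, that for all $L$
\[
T\|a'\|_\infty+\kappa\|b'\|_\infty\le c_0/2,\qquad\|w_x\|_\infty\big(T\|a\|_\infty+\kappa\|b\|_\infty\big)\le2\eps .
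\]
With $\theta(t)=\kappa\sin((t-t_1)/\kappa)$ we define
\[
y=Y+(t-t_1)a+\theta b,\qquad U=y_t=w(t,Y)+a+\theta'b,\qquad J=y_\xi .
\]
Then $J\ge c_0/2$ and $|U-w(t,y)|\le11\eps$. So the profile is within $12\eps$ of $f$. At $t=t_1$ we have $y=\xi$ and $U=u_1+z_L-z$. For $|\xi|\ge L_1:=\max(L_0,2L+R)$ we have $y=\xi$ at all times.

From now on, the constants implied by $O(\cdot)$ are independent of $L$ and of the parameters $\Lambda_0,\gamma$ introduced below. Clearly $U,U_t,J,J_t,J_{tt},J_{ttt}$ are $O(1)$. We claim that
\[
p_0(t,\xi):=-\int_{-\infty}^\xi y_{tt}J\,d\eta\quad\mbox{satisfies}\quad p_0=O(1),\qquad\partial_tp_0=O(1).
\]
The contribution of $|\eta|\le L_0$ is bounded. For $|\eta|>L_0$ the integrand is $\theta''b\,(1+(t-t_1)a'+\theta b')$. Here $b$ has a bounded primitive by \eqref{ab}, while $ba'$ and $bb'$ are bounded in $L^1$. The same argument applies to the time derivative.

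\medskip\noindent{\bf The energy on $[t_1,T]$}

Let $\Lambda(t)=\Lambda_0e^{\gamma(t-t_1)}$ with $\Lambda_0,\gamma\ge1$, and let $\chi_1=\chi(\cdot/L_1)$. Define
\[
p=p_0+\Lambda,\qquad h=2\chi_1\big(J_{tt}+(p-U^2)J\big),\qquad H=\int_{-\infty}^\xi(U^2J+h)\,d\eta .
\]
Fix $\Lambda_0$, independently of $L$ and $\gamma$, so large that
\begin{equation}\label{big}
p\geq0,\qquad h\ge\chi_1\Lambda J,\qquad\Lambda_0\ge(J_t/J)^2,\qquad\Lambda_0\ge\|e_1\|_\infty .
\end{equation}
The slope of the profile at $y$ is $J_t/J$, and it vanishes where $\chi_1\ne1$. Hence $X=(y,U,H)$ is a state.

Let us compute its $P$ and $Q$. With $q=-y_{tt}$ we have $p_\xi=qJ$ and $q_\xi=-J_{tt}$. Thus
\[
(p-q)_\xi=-(p-q)J+(J_{tt}+pJ),\qquad(p+q)_\xi=(p+q)J-(J_{tt}+pJ).
\]
As $p$ and $q$ are bounded, this yields
\[
p-q=\int_{-\infty}^\xi e^{y(\eta)-y(\xi)}(J_{tt}+pJ)d\eta,\qquad p+q=\int_\xi^\infty e^{y(\xi)-y(\eta)}(J_{tt}+pJ)d\eta .
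\]
On the other hand, $U^2J+H_\xi=2(J_{tt}+pJ)-2k$, where $k=(1-\chi_1)p\ge0$. The function $k$ is supported in $\{|\xi|\ge L_1\}$. On each of these two half-lines $y=\xi$ and $p$ is independent of $\xi$. Consequently,
\begin{equation}\label{PQ}
P=p-(G*k)(y),\qquad Q=q-(G*k_\xi)(y),\qquad|U_t+Q|\le\frac{\sup p}{L_1}.
\end{equation}
In particular, $|Q|\le P\le p=O(\Lambda(t))$.

Next put $\sigma_2(t)=H(t)-H(t_1)-\int_{t_1}^t(U^3-2PU)ds$. This function vanishes at $\xi=-\infty$. Using $P_\xi=QJ$ and $U_\xi=J_t$, we find
\[
\partial_t\partial_\xi\sigma_2=h_t+2UJ(U_t+Q)-2(U^2-P)J_t .
\]
For $|\xi|\le L_1$ the right-hand side is $2\gamma\Lambda J+O(\Lambda)$. For $|\xi|>L_1$ it is $2\chi_1(\gamma\Lambda+\partial_tp_0)$. We can therefore fix $\gamma$, independently of $L$, so that it is nonnegative everywhere. Then $\sigma_2$ is a source on $[t_1,T]$.

\medskip\noindent{\bf Conclusion}

By \eqref{big} we have $H_\xi(t_1)\ge e_1$ on $[-L_1,L_1]$. Hence the jump of $H$ at time $t_1$ differs from
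\[
\sigma_1(\xi)=\int_{-\infty}^\xi\big(H_\xi(t_1)-e_1\big)_+d\eta
\]
by at most $\int_{|x|>L_1}e_1$. Take $\sigma=\sigma_0$ on $[0,t_1)$ and $\sigma=\sigma_0+\sigma_1+\sigma_2$ on $[t_1,T]$. By \eqref{PQ}, the family defined on $[0,T]$ is a $\delta_L$-flow with
\[
\delta_L=\|z_L-z\|_\infty+\int_{|x|>L_1}e_1\,dx+\frac{T\sup p}{L_1}.
\]
Since $U$ and $p$ are bounded independently of $L$, so is $M$, and $\delta_L\to0$. \qed

\section{Proofs of Theorems \ref{ThB} and \ref{ThC}}\label{Sec5}
Both proofs use the reversal of time.

\begin{lemma}\label{LemRev}
Let $v$ be a solution with insertions in $[0,T]$, and let $\eps>0$. There is a piecewise conservative weak solution $u$ which satisfies the local energy inequality and
\[
|u(t,x)+v(T-t,x)|\le\eps\quad\mbox{on }[0,T]\times\R .
\]
Moreover, $\int\E[u(0)]dx$ is the final mass of the energy measure of $v$.
\end{lemma}
\begin{proof}
Let $\nu(t)$ be the energy measure of $v$. Choose $T'>T$ close to $T$ with $\nu(T')=\E[v(T')]dx$. Put $u(t)=-v(T'-t)$ for $t\le T'$. For $t\geq T'$ follow the conservative flow from the profile $-v(0)$ with energy measure $\E[v(0)]dx$.

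The reversal preserves \eqref{CH} and changes the sign of the defect. At $t=T'$ the energy measure can only drop. So $D[u]\le0$. We also have $E(t)\le E(0)$, because the mass of $\nu$ is largest at $T'$. The estimate follows from the uniform continuity of $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThB}]
The paths $f$ with $f(T)\in H^1(\R)$ are dense. Apply Theorem \ref{ThA} to $-f(T-t)$. Its proof gives a solution with insertions, to which we apply Lemma \ref{LemRev}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThC}]
{\bf i) implies ii).} Let $u_n\to u$ be the given solutions. Along a subsequence, $\E[u_n]dx\rightharpoonup\nu$ weakly-$*$ in the dual of $L^1((0,T),C_0(\R))$. By lower semicontinuity $\nu(t)\ge\E[u(t)]dx$ for almost every $t$. Since $G\in C_0\cap L^1$, the pressures $P_n$ converge weakly-$*$ in $L^\infty$ to $\frac12G*(u^2+\nu)$. The products $u_n\E[u_n]$ and $u_nP_n$ converge in distributions, because $u_n\to u$ locally uniformly. This gives \eqref{sub}.

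{\bf ii) implies i).} We replace $(u,\nu)$ by $(-u(T-t),\nu(T-t))$, so that now $D\ge0$. By Proposition \ref{PropSh} and Lemma \ref{LemRev}, it suffices to construct $\delta$-flows with $\delta\to0$, with bounded $M$ and bounded total source, whose profiles converge uniformly to $u$.

The flux $j=u\nu-u^3+2uP$ has bounded total variation in $x$, uniformly in $t$. Testing with wide cut-off functions shows that $D$ is a finite measure on $(0,T)\times\R$. After a change on a null set of times, and with no mass of $D$ at $t=T$,
\begin{equation}\label{rep}
\nu(t)=\nu(0)+D((0,t],\cdot)-\partial_x\int_0^tj\,ds\qquad(0\le t\le T).
\end{equation}
Every $\nu(t)$ is now a one-sided weak limit of the original measures. Hence $\nu(t)\ge\E[u(t)]dx$ for all $t$.

Let a superscript $\eps$ denote convolution in $x$ with a standard mollifier $\rho_\eps$ supported in $[-\eps,\eps]$. The velocity
\[
a=\frac{u^\eps+(u\nu)^\eps}{1+\nu^\eps}
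\]
is bounded and, for fixed $\eps$, Lipschitz in $x$. It is a weighted average of $u(t,\cdot)$ over $[x-\eps,x+\eps]$, so $|a-u|\le C\sqrt\eps$. Let $\bar y$ be its flow, with $\bar y(0,\xi)=\xi$, and put
\[
\bar U=u^\eps(t,\bar y),\qquad\bar H=\int_{-\infty}^{\bar y}\nu^\eps(t,x)dx .
\]
By Jensen's inequality these are states, with profiles $u^\eps$. Since $(u^\eps)^2-(u^2)^\eps=O(\sqrt\eps)$, we have
\[
\bar P=P^\eps(t,\bar y)+O(\sqrt\eps),\qquad\bar Q=P_x^\eps(t,\bar y)+O(\sqrt\eps).
\]
In particular, $M$ is independent of $\eps$. We check the three equations.

First, $\bar y_t=\bar U+O(\sqrt\eps)$.

Second, $\bar U_t=(-P_x^\eps+r)(t,\bar y)$, where $r$ is a commutator as in \cite{DL}:
\[
r(t,x)=\int\rho_\eps(x-x')\big(a(t,x)-u(t,x')\big)u_x(t,x')dx',
\]
\[
|r(t,x)|\le\frac C\eps\Big(\int_{x-\eps}^{x+\eps}|u_x|\Big)^2\le2C\int_{x-\eps}^{x+\eps}u_x^2 .
\]
Thus $\int_0^T|r(t,\bar y(t,\xi))|dt$ is bounded by a constant times the integral of $u_x^2$ over a set of area $2\eps T$. As $u_x^2\in L^1((0,T)\times\R)$, this tends to zero uniformly in $\xi$.

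Third, \eqref{rep}, the chain rule and the identity $a\nu^\eps-(u\nu)^\eps=u^\eps-a$ give
\[
\bar H(t)=\bar H(0)+\sigma_1(t)+\int_0^t\big[(u^3-2uP)^\eps+u^\eps-a\big](s,\bar y)ds,
\]
\[
\sigma_1(t,\xi)=\int_{(0,t]\times\R}\Big(\int_{-\infty}^{\bar y(s,\xi)}\rho_\eps(x-x')dx\Big)D(ds,dx').
\]
The function $\sigma_1$ is a source. Since $P$ is Lipschitz in $x$, the expression in square brackets is $\bar U^3-2\bar P\bar U+O(\sqrt\eps)$.

Finally, take
\[
X^0=\Big(\xi,\ u(0,\xi),\ \int_{-\infty}^\xi\E[u(0)]\Big),\qquad\sigma=\sigma_1+\int_{-\infty}^\xi\big(\nu(0)-\E[u(0)]\big)^\eps .
\]
The errors at $t=0$ are at most $\|u^\eps(0)-u(0)\|_\infty$ and $\|\E[u(0)]^\eps-\E[u(0)]\|_{L^1}$, and both tend to zero. So $\bar X$ is a $\delta$-flow with $\delta\to0$. The total source $\sigma(T,\infty)$ does not depend on $\eps$.
\end{proof}

\section{Proof of Theorem \ref{ThD}}\label{Sec6}
Let $\Gamma(x)=\sum_{n\in\mathbb Z}G(x-n)$. The periodic peakon $m\Gamma(x-q-m\Gamma(0)t)$ is a weak solution with mean $m$ \cite{CH}. We prove the following statement.

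\begin{proposition}\label{PropPk}
Let $u_0\in H^1(\T)$ have mean $m$, and let $T>0$. There is a weak solution on $[0,T]$ with $u(0)=u_0$ and $u(T)=m\Gamma$.
\end{proposition}

Theorem \ref{ThD} follows at once. We apply the proposition with time $T/2$ to $u_0$ and to $u_1(-x)$. We transform the second solution by the symmetry $u(t,x)\mapsto u(T-t,-x)$, and we glue the two at $t=T/2$, using that $\Gamma$ is even.

To prove the proposition we create one pair of very large energy. The peakon and the antipeakon travel around the circle and make all the original characteristics break. These are then discarded, as in \cite{BC2}.

\medskip\noindent{\bf A Lipschitz system for the characteristics}

We write $y_\xi$ as a square, as is classical for the Hunter-Saxton equation \cite{Le}. Let $(\psi,Z)\in L^2(0,2)^2$ and $m\in\R$. Put $J=\psi_+^2$ and $N=Z\psi_+$, and extend these functions to $\R$ by $J(\xi+2)=J(\xi)$ and $N(\xi+2)=N(\xi)+mJ(\xi)$. If $\int_0^2J>0$, define
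\[
\Phi(\xi)=\frac12\int_\R e^{-|\int_\eta^\xi J|}N(\eta)d\eta,\qquad U(\xi)=-\frac12\int_\R\sgn(\xi-\eta)e^{-|\int_\eta^\xi J|}N(\eta)d\eta .
\]
Then $\Phi_\xi=UJ$, $U_\xi=\Phi J-N$, the function $U$ has period $2$, and $\Phi(\xi+2)=\Phi(\xi)+m$. The contributions of successive periods decay geometrically, so $(\Phi,U)\in C([0,2])^2$ is a locally Lipschitz function of $(\psi,Z,m)$. Hence
\begin{equation}\label{ode}
2\psi_t=\Phi\psi_+-Z,\qquad2Z_t=(\Phi^2-U^2)\psi_+-\Phi Z
\end{equation}
is an ordinary differential equation in $L^2(0,2)^2$ with a locally Lipschitz right-hand side. Along a solution we also regard it, for each $\xi$, as a planar system with continuous coefficients. We have
\begin{equation}\label{JN}
J_t=U_\xi,\qquad N_t=\tfrac12(\Phi^2-U^2)J-\tfrac12Z^2\mathbf 1_{\{\psi>0\}}.
\end{equation}
In particular $\int_0^2J$ is constant, and we always take it equal to $1$. A solution continues as long as $\Phi$ and $U$ stay bounded.

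A label is \emph{alive} when $\psi>0$. Then $W=Z/\psi$ satisfies
\begin{equation}\label{ric}
W_t=\tfrac12\big((\Phi-W)^2-U^2\big).
\end{equation}
If $\psi$ decreases to zero, then $Z>0$ at that moment, and by \eqref{ode} $\psi$ stays negative afterwards. We say that the label \emph{dies}; equivalently, $W\to+\infty$.

Put $y=x_0+\int_0^tU(s,0)ds+\int_0^\xi J$, so that $y_t=U$. The labels which are alive cover almost every $x$ exactly once. Regard $W=N/J$ as a function of $x$. Then $W(x+1)=W(x)+m$, the integral of $W^2$ over $(y(t,0),y(t,2))$ is at most $\|Z\|_{L^2}^2$, and $\Phi$, $U$ are the values at $y$ of $G*W$ and $u:=G'*W$. So $u$ is continuous and periodic, has mean $m$, and is bounded in $H^1(\T)$. Moreover, $W=\Phi-u_x$.

Differentiating $\int\varphi(t,y)N\,d\xi$ for a test function $\varphi$, we obtain from \eqref{JN}
\[
W_t+(uW)_x=\tfrac12(\Phi^2-u^2-W^2).
\]
Substituting $W=\Phi-u_x$ and $\Phi_x=u$ turns this into $(1-\partial_x^2)(\Phi_t+u^2/2+P)=0$. All terms grow at most linearly in $x$, so
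\begin{equation}\label{pot}
\Phi_t+u^2/2+P=0 .
\end{equation}
Thus $u$ is a weak solution. For $v\in H^1(\T)$ with mean $m$, and for $x_0\in\R$ and $\beta\in\{0,1\}$, we use the initial values
\begin{equation}\label{data}
(\psi,Z)=\Big(1,\int_0^\xi v(x_0+\eta)d\eta-v'(x_0+\xi)\Big)\mbox{ on }(0,1),\qquad(\psi,Z)=(0,-\beta)\mbox{ on }(1,2).
\end{equation}
They give $u(0)=v$. We call the labels in $(0,1)$ \emph{old} and those in $(1,2)$ \emph{new}. If $\beta=1$, the new labels are alive for small $t>0$.

We need one more property. Suppose that the initial values are constant on an interval of labels, all of which are alive for small $t>0$. Until one of them dies, \eqref{ode} is linear on this interval, with coefficients that are Lipschitz in $\xi$. Then
\[
(\psi Z_\xi-Z\psi_\xi)_t=(\Phi\Phi_\xi-UU_\xi)J-\Phi_\xi N=0 .
\]
Hence the direction of $(\psi,Z)$ does not depend on $\xi$. So $W$ is constant on the interval, and all its labels die together.

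\medskip\noindent{\bf The case $v=0$, $\beta=1$}

While both groups are alive, $W$ takes a value $W_o$ on an interval of length $s$, and a value $W_n$ on the complementary interval of length $1-s$. Put $A=W_o-W_n$. For small $t>0$ we have $A>0$ and $0<s<1$.

With $x$ measured from the centre of the respective interval, $\Phi=W_o-c_o\cosh x$ on the first interval and $\Phi=W_n+c_n\cosh x$ on the second, where
\[
c_o=A\,\frac{\sinh\frac{1-s}2}{\sinh\frac12},\qquad c_n=A\,\frac{\sinh\frac s2}{\sinh\frac12}.
\]
By \eqref{ric}, $W_o'=c_o^2/2$ and $W_n'=c_n^2/2$. Writing $\Pi(s)=\sinh\frac s2\sinh\frac{1-s}2$, we obtain
\[
s'=-\frac{2A\,\Pi(s)}{\sinh\frac12},\qquad A'=\frac{A^2\sinh(\frac12-s)}{2\sinh\frac12}.
\]
Since $\Pi'(s)=\frac12\sinh(\frac12-s)$, the quantity $A^2\Pi(s)$ is a positive constant.

This has two consequences. First, $\int_\T u_x^2\le CA^2\Pi(s)$ is bounded. So $u$ is bounded, and by \eqref{pot} $\Phi$ is bounded on bounded time intervals. Second, $s'=-c\sqrt{\Pi(s)}$ with $c>0$, so $s$ reaches zero at a finite time. The solution exists slightly beyond that time, up to some $T_*$. By continuity in $\xi\in[0,1]$, the function $\psi(T_*,\cdot)$ is negative and bounded away from zero on the old labels.

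\begin{proof}[Proof of Proposition \ref{PropPk}]
We first solve \eqref{ode}, \eqref{data} with $v=u_0$ and $\beta=0$, up to a small time $t_1\in(0,T)$. By \eqref{ric} we have $W_t\ge W^2/4-C$. Hence $W(t_1)$ is bounded below on the living labels, whatever its initial values. So the profile $v:=u(t_1)$ has a derivative which is bounded above.

Now solve \eqref{ode}, \eqref{data} with $\eps v$ in place of $v$ and with $\beta=1$. As $\eps\to0$, the initial values converge in $L^2$ to those of the previous case, uniformly in $x_0$. So for small $\eps$ the solution exists on $[0,T_*]$, and its coefficients $\Phi,U$ are uniformly close to those of that case.

For an old label, $W(0,\xi)\ge-C\eps$. By continuous dependence, the solution of the planar system with the same coefficients and initial value $(1,-C\eps)$ has $\psi(T_*)<0$, if $\eps$ is small. By comparison for the scalar equation \eqref{ric}, the label itself dies before $T_*$. Here $\eps$ can be chosen independently of $\xi$ and $x_0$.

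Since $\int_0^2J=1$, the new labels are still alive at time $T_*$ and fill a whole period, on which $W$ is constant. Hence $W_x=\eps m\sum_n\delta_{q+n}$ with $q=y(T_*,0)$, and
\[
u(T_*)=G*W_x=\eps m\,\Gamma(\cdot-q).
\]
The initial values \eqref{data} depend continuously and periodically on $x_0$ in $L^2$. So $q$ is a continuous function of $x_0$ with $q(x_0+1)=q(x_0)+1$, and it takes every real value.

The function $\eps^{-1}u(t/\eps,x)$ is a weak solution which leads from $v$ to $m\Gamma(\cdot-q)$ in time $\eps T_*$. Take $\eps$ so small that $t_1+\eps T_*<T$. During the remaining time we continue with the travelling peakon, and we choose $x_0$ so that its crest is at the origin at time $T$.
\end{proof}

\end{document}
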